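\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\xhdr}[1]{\vspace{1mm}\noindent{\bf #1}}
\newcommand{\Cm}{C_{\mathtt m}}
\newcommand{\Dm}{D_{\mathtt m}}
\newcommand{\Sm}{S_{\mathtt m}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\LPu}{\mathrm{LP}_{\mathrm{use}}}
\newcommand{\LPr}{\mathrm{LP}_{\mathrm{res}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hist}{\mathcal{H}}
\newcommand{\eps}{\epsilon}

\title{Exactly Truthful Online Scheduling of Cloud Workloads:\\ Near-Optimal Mechanisms and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babaioff et al.\ (2022) introduced a model of cloud scheduling in which strategic customers declare jobs with random arrival times and durations. Assuming a large supply of nodes, they gave approximately truthful mechanisms with a logarithmic competitive ratio for adversarial submissions, and a constant ratio for stochastic submissions whose durations are revealed on arrival.

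We give exactly truthful mechanisms for both variants. For stochastic submissions and large supply, we improve the ratio to $1+\eps$. If durations are hidden, the ratio is still $1+\eps$ when incentives are evaluated in expectation over the other jobs' requirements. It is $2+\eps$ when they must hold for every realization, and in that case no ratio below $4/3$ is possible.

For adversarial submissions we remove the supply assumption and obtain ratio $O(\log\mu)$, where $\mu$ is the range of value densities. With hidden durations, every truthful mechanism has ratio $\Omega(\log\mu/\log\log\mu)$, even if it may randomize and evict jobs. With revealed durations, we also obtain a logarithmic ratio that does not depend on the values at all.
\end{abstract}

\section{Introduction}

Training pipelines and other recurring cloud jobs are predictable only in part. The owner of such a job knows roughly when its input will be ready, roughly how long it will run, and what a delay would cost. Babaioff, Lempel, Lucier, Menache, Slivkins and Wong~\cite{BLL} model this by letting each customer submit a \emph{statement of work} (SoW). It consists of a number of nodes, a value for each completion time, and a distribution over the job's arrival time and duration.

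Let $B$ be the supply of nodes divided by the largest demand of a job. Let $H$, $\Dm$ and $\Sm$ bound a job's value, its duration, and the time from submission until its value vanishes. The main theorem of~\cite{BLL} gives $O(\eps H)$-truthful mechanisms that are $O(\log(\Dm H))$-competitive for adversarial SoWs and $O(1)$-competitive for SoWs drawn from known distributions. This leaves three things to be desired.

\vspace{1mm}\noindent$\bullet$ \emph{Incentives.} A customer may gain by lying, and the bound on the gain grows with $H$.

\vspace{1mm}\noindent$\bullet$ \emph{Welfare.} The stochastic guarantee gives up a constant factor however large the supply is. The adversarial guarantee has no matching lower bound for mechanisms that may evict jobs.

\vspace{1mm}\noindent$\bullet$ \emph{Assumptions.} Both guarantees need $B=\Omega(\eps^{-2}\log(\eps^{-1}+\Sm))$. The stochastic one also needs each job's duration to be revealed when the job arrives.

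\vspace{1mm}
Which of these limitations are forced by the problem?

\subsection{Our Contributions and Techniques}

We call a mechanism \emph{truthful} if honest reporting is exactly optimal for every profile of the other agents' reports and every realization of their jobs. It is \emph{weakly truthful} if this holds for every profile of reports, in expectation over the other jobs' realizations. When durations are hidden, we compare with the best schedule that knows everything in advance except the hidden durations. Section~\ref{sec:model} shows that this restriction is unavoidable.

\xhdr{Near-Optimal Welfare for Stochastic SoWs.}
We price a job's use of the platform by its effect on an explicit lower bound for the welfare of the jobs still to come. An agent who maximizes her own utility then also protects that bound.

\begin{theorem}[Informal]
Consider the stochastic variant with $B=\Omega(\eps^{-2}\log(\Dm/\eps))$. If durations are revealed on arrival, there is a truthful $(1+\eps)$-competitive mechanism. If they may be hidden, there is a weakly truthful $(1+\eps)$-competitive mechanism and a truthful $(2+\eps)$-competitive one, and no truthful mechanism guarantees a ratio below $4/3$ at any supply.
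\end{theorem}

The supply condition is optimal up to the factor $\log(\Dm/\eps)$; see Remark~\ref{rem:supply}.

\xhdr{A Reduction to Firm Reservations.}
The mechanisms of~\cite{BLL} overbook, and must then estimate eviction probabilities. We show that one can avoid overbooking at the cost of a factor $2$. The idea is to reserve nodes for an \emph{independent copy} of the job's duration. This uses the same capacity in expectation. It keeps half of the value, because values do not increase with completion time.

\xhdr{Nearly Tight Bounds for Adversarial SoWs.}
Let $\mu=H\Dm/\rho$, where $\rho$ bounds from below the expected value per node of any run whose expected value is positive. The bound of~\cite{BLL} corresponds to $\rho=1$.

\begin{theorem}[Informal]
In the adversarial variant, for every supply, there is a truthful $O(\log\mu)$-competitive mechanism. With hidden durations, every weakly truthful mechanism has ratio $\Omega(\log\mu/\log\log\mu)$. With revealed durations, there is also a truthful $O(\log\Sm)$-competitive mechanism, whatever the values and demands are.
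\end{theorem}

The lower bound has to overcome eviction, which defeats the usual argument for irrevocable allocations. We show that truthfulness limits eviction: the part of an allocation that later events can take away cannot depend on the agent's values for early completion. We add many agents who differ from a given one only in these early values, and this makes her allocation nearly irrevocable.

Our mechanisms fix a job's price and start time only once it has arrived, whereas those of~\cite{BLL} commit at submission. They may also charge for a job that is stopped at a time limit chosen on its behalf. The model allows both.

\subsection{Related Work}

\xhdr{Cloud scheduling.}
We refer to~\cite{BLL} for the systems and pricing literature. We know of no later improvement of their theorem. Serving jobs in a fixed priority order, which we do in Theorem~\ref{thm:stoch}(b), adapts their LIFO eviction rule.

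\xhdr{Stochastic allocation.}
For deterministic intervals of length at most $\Dm$, Chawla et al.~\cite{CDH} obtain ratio $1+\eps$ by static prices, with supply polynomial in $\Dm/\eps$. Chawla, Miller and Teng~\cite{CMT} obtain a constant ratio with supply $\Omega(\log\Dm)$, and ask whether their tradeoff extends to $1+\eps$. We reach $1+\eps$ with logarithmic supply, but our prices are dynamic and theirs are static. Ratios tending to $1$ are also known for identical items~\cite{Alaei} and for valuations without complements~\cite{CDHW}. Our potential function is a pessimistic estimator in the style of Devanur et al.~\cite{DJSW}. Charging an agent for the loss in continuation value is a known way to turn online algorithms into posted prices~\cite{BHKKO}. Relaxations like our $\LPu$ are standard in stochastic knapsack~\cite{GKMR}.

\xhdr{Online scheduling.}
Exponential prices are due to Awerbuch, Azar and Plotkin~\cite{AAP}, and were used for truthful allocation by Bartal, Gonen and Nisan~\cite{BGN}. With revealed durations and large supply, Theorem~\ref{thm:adv} is essentially their argument. Choosing a random class or color of requests comes from call control~\cite{ABFR,LMPR}. For irrevocable assignments of jobs with known durations, Ekbatani et al.~\cite{EFKN} determine the leading constant of the logarithmic ratio. When eviction is allowed, Canetti and Irani~\cite{CI} prove a lower bound of order $\sqrt{\log\Delta/\log\log\Delta}$ on a single machine, without incentives, where $\Delta$ is the range of lengths or of values. Devanur, Sivan and Syrgkanis~\cite{DSS} exhibit a conflict between online decisions and multi-parameter truthfulness, for deterministic mechanisms with online supply. Lemma~\ref{lem:prefix} is in the same spirit.

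\section{Our Model}\label{sec:model}

We use the model of~\cite{BLL}. There are $C$ identical nodes and rounds $1,\dots,T$. Job $j$ has a demand, or \emph{width}, $c_j$ and a non-increasing value function $V_j$. Its \emph{requirements} are an arrival time $a_j$ and a duration $d_j$, drawn from a joint distribution $P_j$ independently of other jobs. If the job is started in round $s\ge a_j$ and not evicted, it occupies $c_j$ nodes in rounds $s,\dots,s+d_j-1$ and yields $V_j(s+d_j)$. An evicted job yields nothing and is not restarted. A job given fewer than $c_j$ nodes yields nothing.

At a birth time $b_j\le a_j$, agent $j$ reports her SoW $(V_j,c_j,P_j)$, possibly falsely. Several jobs may be born in one round. On arrival, the platform observes $a_j$ and a signal $\sigma_j=\sigma(a_j,d_j)$. Beyond that, it learns about $d_j$ only by running the job. Durations are \emph{revealed} if $\sigma_j=d_j$, and \emph{hidden} if $\sigma_j$ is constant. We put $\kappa=1$ for revealed durations and $\kappa=2$ for all other signals. Let $\theta_j$ denote the true SoW together with $(a_j,\sigma_j)$.

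Agents are risk-neutral, with utility equal to value minus payment. Payments are nonnegative, and a job that never runs pays nothing. In the \emph{adversarial variant}, the SoWs and birth times are fixed in advance and unknown to the platform. In the \emph{stochastic variant}, the SoWs are drawn independently from known, finitely supported distributions, and birth times are arbitrary.

\xhdr{Incentives.}
A mechanism is \emph{truthful} if, for every true SoW of agent $j$ and all reports and realized requirements of the others, reporting that SoW maximizes her expected utility. The expectation is over $(a_j,d_j)$ and the mechanism's coins. It is \emph{weakly truthful} if the same holds when the others' requirements are drawn from the distributions they report. The definition in~\cite{BLL} is the approximate form of the first notion. Their proof averages over the other jobs' requirements, and so gives the approximate form of the second.

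\xhdr{Benchmark.}
Let $\OPT$ be the expected welfare of the best policy that knows all the $\theta_j$ in advance and may evict, but learns more about a duration only by running the job. A mechanism is $\alpha$-competitive if its expected welfare under honest reports is at least $\OPT/\alpha$ on every instance.

For revealed durations, $\OPT$ is the optimum in hindsight used in~\cite{BLL}. For hidden durations, no scheduler can compete with hindsight, so the adversarial theorem of~\cite{BLL} also needs a weaker benchmark there. Indeed, let $kC$ jobs of width $1$ arrive in round $1$. Each has duration $1$ with probability $1/k$ and $2$ otherwise, and is worth $1$ if it completes at time $2$ and $0$ later. Hindsight earns at least $(1-1/e)C$, while any scheduler earns at most $C/k$.

\xhdr{Technical assumptions.}
True and reported SoWs obey known bounds: $c_j\le\Cm\le C$, $d_j\le\Dm$, $V_j(\cdot)\in\{0\}\cup[1,H]$ and $V_j(b_j+\Sm)=0$. We write $B=C/\Cm$. Mechanisms are measurable and have finite expected payments.

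A \emph{plan} $o=(s,\tau)$, with $s\ge a_j$ and $1\le\tau\le\Dm$, starts the job in round $s$ and evicts it after $\tau$ rounds. Its rounds are $I(o)=\{s,\dots,s+\tau-1\}$ and its value is
\[ w_j(o)=\E\big[V_j(s+d_j)\,\ind\{d_j\le\tau\}\mid\theta_j\big]. \]
The null plan $\emptyset$ has no rounds and value $0$.

Only Theorem~\ref{thm:adv} uses the following parameter. Let $\rho\in(0,1]$ be a known number such that $w_j(o)\ge\rho c_j$ whenever $w_j(o)>0$, and put $\mu=H\Dm/\rho$. One can take $\rho=p_{\min}/\Cm$, where $p_{\min}$ is the least positive probability of a duration given $\theta_j$. For revealed durations this is $1/\Cm$. The bound $O(\log(\Dm H))$ of~\cite{BLL} should be read with $\rho=1$. Their prices start at $1/(2\Dm)$ per node and round, so their mechanism never runs a job of width $3$, duration $\Dm$ and value $1$.

\section{The General Framework}

A \emph{menu mechanism} processes each job in the round in which it arrives, breaking ties by index. It does not consult the job's report earlier. Before reading the report, it computes a menu. For every plan $o$ and width $c$, the menu says whether $o$ is available. If so, it gives for each duration $d$ the probability that the job completes and its expected payment. The null plan is always available and free.

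The menu must be \emph{monotone}: lowering $c$ keeps a plan available, does not lower a completion probability, and does not raise an expected payment. The mechanism selects an available plan that maximizes the agent's expected utility, given her report and the observed $(a_j,\sigma_j)$. If the observation is impossible under the report, it selects $\emptyset$.

\begin{lemma}\label{lem:menu}
A menu mechanism is truthful if the entries of the menu are correct for all reports and realized requirements of the other agents. It is weakly truthful if they are correct in expectation over those requirements, drawn as reported and conditioned on the history before the job is processed.
\end{lemma}
\begin{proof}
Condition on that history and on $(a_j,\sigma_j)$. Neither depends on $j$'s report. A report of width $c<c_j$ yields utility at most $0$. A report of width $c\ge c_j$ yields a plan that is available at width $c$. By monotonicity, this plan is available at width $c_j$ and is at least as good there. The honest report selects the best plan available at width $c_j$.
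\end{proof}

\section{Reduction Approach}

\subsection{The Relaxed Problems}

Under a plan $o=(s,\tau)$, a job \emph{reserves} the rounds $I(o)$ but \emph{uses} only the rounds $J(o,d_j)=\{s,\dots,s+\min(\tau,d_j)-1\}$. Suppose that each job draws a plan $o_j$ from a distribution that depends only on $\theta_j$. Choosing these distributions so as to
\[ \text{maximize }\sum_j\E[w_j(o_j)]\quad\text{subject to}\quad\sum_j\E\big[c_j\ind\{t\in F_j\}\big]\le C\ \text{ for all }t \]
is a linear program. We call its value $\LPu$ when the \emph{footprint} $F_j$ is $J(o_j,d_j)$, and $\LPr$ when it is $I(o_j)$. In the adversarial variant we condition on all the $\theta_j$ and treat them as constants.

\subsection{Reduction to Reservations}

\begin{theorem}\label{thm:red}
$\OPT\le\LPu\le\kappa\cdot\LPr$.
\end{theorem}
\begin{proof}
Fix a policy and a job $j$. Rerun the policy with $d_j$ replaced by the largest duration possible given $\theta_j$, keeping everything else fixed. Let $o_j=(s,\tau)$ record when $j$ starts and for how many rounds it runs. We call this its \emph{induced plan}. It is independent of $d_j$, given all the $\theta_i$. The two runs look the same until $j$ completes in the true run. So in the true run, $j$ uses exactly $J(o_j,d_j)$ and completes if and only if $d_j\le\tau$. The distributions of the $o_j$ given $\theta_j$ are therefore feasible for $\LPu$, with value equal to the policy's welfare.

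Now take a solution of $\LPu$. When it draws $(s,\tau)$ for job $j$, draw an independent copy $d'$ of $d=d_j$ given $\theta_j$, and use the plan $(s,\min(\tau,d'))$ instead. The rounds that this plan reserves are distributed as the rounds that the old plan uses, so the result is feasible for $\LPr$. The function $h(d)=V_j(s+d)\ind\{d\le\tau\}$ is non-increasing. By symmetry, the new value is
\[ \E\big[h(d)\ind\{d\le d'\}\big]\ \ge\ \tfrac12\,\E\big[h(\min(d,d'))\big]\ \ge\ \tfrac12\,\E[h(d)]. \]
If durations are revealed, then $d'=d$ and nothing is lost.
\end{proof}

\section{Truthful Schedulers}

The full proofs for this section and the next are in the appendix.

\xhdr{Adversarial Variant.}
Let $K=\lceil\log_2(4\mu)\rceil$. Put $Q=C/K$ if $B\ge K$, and $Q=C$ otherwise. Let $y_t$ be the total width reserved so far for round $t$, and set
\[ p_t=p^0\,2^{y_t/Q},\qquad p^0=\rho/(2\Dm). \]
An arriving job reserves a plan maximizing $w_j(o)-c_j\sum_{t\in I(o)}p_t$ according to its report. If $B\ge K$, every reservation is executed. Otherwise, each reservation receives one of $4K$ colors when its start round comes. Only the reservations of one color, drawn uniformly and secretly in advance, are executed. A job pays its price if and only if its reservation is executed.

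\begin{theorem}[adversarial variant]\label{thm:adv}
For every $C\ge\Cm$ and any signals, this mechanism is truthful and $8\kappa K$-competitive. If $B\ge K$, it is deterministic and $2\kappa K$-competitive.
\end{theorem}
\begin{proof}[Proof Sketch]
The prices keep the reserved load below $KQ$, so each color fits on the platform. Every reservation is executed with the same probability, so the lottery does not affect incentives. A primal-dual argument compares the reservations with $\LPr$.
\end{proof}

With revealed durations, eviction lets us remove the dependence on $H$ and $\rho$.

\begin{theorem}\label{thm:logS}
If durations are revealed, then for every $C\ge\Cm$ there is a truthful $30(1+\log_2\Sm)$-competitive mechanism for the adversarial variant.
\end{theorem}
\begin{proof}[Proof Sketch]
We guess a time scale. Jobs that can wait that long are batched and allocated by VCG. Jobs that run that long start at once, and may be outbid before any of them finishes.
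\end{proof}

\xhdr{Stochastic Variant.}
We give two versions of one mechanism. Version (a) makes firm reservations, and version (b) overbooks.

\begin{theorem}[stochastic variant]\label{thm:stoch}
Let $\eps\in(0,1)$ and $B\ge2\eps^{-2}\ln(3\Dm/\eps)$. For any signals there are deterministic mechanisms that are, respectively,
\begin{enumerate}
\item[(a)] truthful and $\kappa(1-\eps)^{-2}$-competitive;
\item[(b)] weakly truthful and $(1-\eps)^{-2}$-competitive.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof Sketch]
We scale an optimal LP solution by $1-\eps$. A Chernoff bound gives a lower estimate $\Phi$ of the welfare that the remaining jobs would earn by following it. The expected price of a plan is the drop in $\Phi$ that it causes. Hence the value committed so far plus $\Phi$ never decreases in expectation.
\end{proof}

The mechanisms of Theorems~\ref{thm:adv} and~\ref{thm:stoch}(a) use polynomially many arithmetic operations in $T$ and the size of the input, including the priors. We make no such claim for Theorem~\ref{thm:logS}, which solves an offline scheduling problem, or for Theorem~\ref{thm:stoch}(b), which needs exact eviction probabilities.

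\begin{remark}\label{rem:supply}
Ratio $1+\eps$ requires $B=\Omega(\eps^{-2})$, even without incentives. Let all widths be $1$. In round $1$ there arrive $C$ jobs of duration $1$ and value $1$, and $C$ jobs of duration $2$ and value $2$. In round $2$, $C$ more jobs of duration $1$ are born and arrive, each worth $3$ or $0$ by a fair coin. Every job is worthless unless started on arrival. If $Z$ jobs are worth $3$, hindsight earns $2C+2Z$. A scheduler that started $x$ long jobs loses at least $|Z-(C-x)|$, which is $\Omega(\sqrt C)$ in expectation.
\end{remark}

\section{Lower Bounds}

Fix an agent with her width and her distribution of requirements. Divide an initial segment of the completion times into consecutive intervals, called \emph{levels} $1,\dots,L$. A vector in
\[ \mathcal V=\{v: H\ge v_1\ge\dots\ge v_L\ge1\} \]
stands for the value function that equals $v_i$ on level $i$ and $0$ after level $L$. An \emph{environment} $\omega$ is a distribution over the other agents' births, reports and requirements, against which honest reporting is optimal. When the agent's type and report are $v$, let $y_i^\omega(v)$ be the probability that she completes in level $i$, and let $U^\omega(v)$ be her expected utility.

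\begin{lemma}\label{lem:prefix}
For all $v,v'\in\mathcal V$,
\begin{align}
U^\omega(v')-U^\omega(v)&\ge\langle v'-v,\ y^\omega(v)\rangle,\label{eq:sub}\\
U^\omega(v')-U^\omega(v)&=\int_0^1\big\langle v'-v,\ y^\omega(v+\zeta(v'-v))\big\rangle\,d\zeta.\label{eq:env}
\end{align}
If two environments satisfy $y_i^\omega=y_i^{\omega'}$ on $\mathcal V$ for all $i\le g$, then $U^\omega-U^{\omega'}$ depends only on $v_{g+1},\dots,v_L$.
\end{lemma}
\begin{proof}
Inequality \eqref{eq:sub} holds because type $v'$ can report $v$. So $U^\omega$ is convex on the convex set $\mathcal V$, with bounded subgradient $y^\omega$, which gives the usual envelope formula \eqref{eq:env}. If $v$ and $v'$ agree after coordinate $g$, then the right side of \eqref{eq:env} is the same for $\omega$ and $\omega'$.
\end{proof}

An online mechanism satisfies the last hypothesis whenever it cannot distinguish $\omega$ from $\omega'$ before level $g$ ends. The lemma puts no restriction on how payments depend on durations or on later events.

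\begin{theorem}[adversarial variant]\label{thm:lb}
Let $L\ge3$ and $C\ge1$ be integers. Take hidden durations, $\Cm=1$, $H=(2L)^L$, $\Dm=(L+1)L^{L-1}$, $\Sm=L^L+1$ and $\rho=2^{-L}$. Every weakly truthful mechanism has competitive ratio at least $(L-1)/26=\Omega(\log\mu/\log\log\mu)$.
\end{theorem}
\begin{proof}[Proof Sketch]
Jobs arrive in phases with growing values and shrinking time scales. To do well on a phase, the mechanism must keep about $C/L$ nodes busy during some window. By Lemma~\ref{lem:prefix}, it cannot free these nodes if the next phase arrives at the start of the window. The windows are nested, so the nodes run out.
\end{proof}

\begin{theorem}[stochastic variant]\label{thm:gap}
For every $\delta>0$ there is a $\Dm$ such that, for every $C$, some stochastic instance with hidden durations and $\Cm=1$ forces every truthful mechanism to have ratio at least $4/3-\delta$.
\end{theorem}
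\begin{proof}[Proof Sketch]
The mechanism can profit from overbooking only if a job's late service depends on the other jobs' durations. By Lemma~\ref{lem:prefix}, the same late service must then be offered to an urgent job, which should have been started at once.
\end{proof}

\section{Conclusions and Future Work}

Exact truthfulness costs only a constant factor relative to the adversarial guarantee of~\cite{BLL}, and needs no assumption on the supply. In the stochastic variant it is compatible with nearly optimal welfare, unless durations are hidden and incentives must hold for every realization.

We have not closed three gaps. The adversarial bounds differ by a factor $\log\log\mu$, and our lower bound does not cover revealed durations. The best large-supply ratio of a truthful mechanism for the stochastic variant with hidden durations lies between $4/3$ and $2$. Finally, we do not know whether the factor $\log(\Dm/\eps)$ in Theorem~\ref{thm:stoch} is needed.

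\appendix

\section{Table of Notation}

\begin{center}
\begin{tabular}{l|l}
$C,\ \Cm,\ B$ & supply, largest width, and $C/\Cm$\\
$H,\ \Dm,\ \Sm$ & bounds on value, duration, and time from birth to completion\\
$\rho,\ \mu$ & least positive expected value per node, and $H\Dm/\rho$\\
$\kappa$ & $1$ for revealed durations, $2$ otherwise\\
$\theta_j$ & SoW, arrival time and signal of job $j$\\
$o=(s,\tau),\ w_j(o)$ & a plan and its expected value\\
$I(o),\ J(o,d)$ & rounds reserved and rounds used
\end{tabular}
\end{center}

\section{Proof of Theorem~\ref{thm:adv}}

\xhdr{Feasibility.}
In both cases $\Cm\le Q\le C$. A plan is reserved only if its price is at most $H$. So just before a reservation that covers round $t$, we have $p_t\le H$, that is, $y_t\le Q\log_2(2\mu)$. Afterwards $y_t\le Q\log_2(2\mu)+\Cm\le QK$. This holds for all reports, and proves feasibility when $Q=C/K$.

Let $Q=C$. We use $2K$ colors for reservations of width at most $C/2$, and $2K$ colors for the wider ones. In order of start time, each reservation takes the first color of its kind that has room for it in its start round, where each color has capacity $C$. Such a color exists. Otherwise all $2K$ colors of that kind would have load above $C/2$ in that round, contradicting $y_t\le KC$. Every reservation colored earlier has already started. So a reservation that fits in its start round also fits in all its later rounds.

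\xhdr{Incentives.}
Prices and colors depend on reservations only, and not on the secret color. Hence, for any reports and requirements of the others, every plan is executed with the same probability, either $1$ or $1/(4K)$. The reserved plan thus maximizes expected utility, the menu is monotone, and Lemma~\ref{lem:menu} applies.

\xhdr{Welfare.}
Condition on all the $\theta_j$. Let $\pi_j$ be the price of $j$'s reservation and let $u_j\ge0$ be its value minus $\pi_j$. Let $p_t^*$ be the final prices. A reservation of width $c$ raises $Qp_t$ by $Qp_t(2^{c/Q}-1)\le cp_t$, because $c\le Q$. Therefore
\begin{equation}\label{eq:rev}
Q\sum_t(p_t^*-p^0)\le\sum_j\pi_j.
\end{equation}
If $w_j(o)>0$, then $c_j\tau p^0\le\rho c_j/2\le w_j(o)/2$. Since prices only rise,
\[ u_j\ge\tfrac12w_j(o)-c_j\sum_{t\in I(o)}(p_t^*-p^0). \]
This also holds when $w_j(o)=0$. Average it over an optimal solution of $\LPr$ and sum over $j$, to get $\sum_ju_j\ge\frac12\LPr-C\sum_t(p_t^*-p^0)$. Multiplying by $Q/C\le1$ and adding \eqref{eq:rev} gives
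\[ \sum_j(u_j+\pi_j)\ge\frac{Q}{2C}\,\LPr. \]
The left side is the value of all reservations. So the expected welfare is at least $\LPr/(2K)$ if $Q=C/K$, and at least $\LPr/(8K)$ if $Q=C$. Theorem~\ref{thm:red} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:logS}}

Choose a power of two $\ell\in[1,\Sm]$ uniformly, and cut time into blocks of $\ell$ rounds. Choose a uniform residue modulo $5$, and serve only jobs that arrive in blocks whose index has this residue. A served block $[t,t+\ell)$ owns the platform during $[t,t+5\ell)$. Finally, choose one of the following three auctions uniformly, and run it on the jobs of each served block.

\begin{enumerate}
\item When the block ends, choose a schedule in $[t+\ell,t+5\ell)$ of maximum reported welfare, and charge VCG payments.
\item Call a job \emph{eligible} if $\ell\le d_j<2\ell$, and let its bid be $\beta_j=V_j(a_j+d_j)$. Rank eligible jobs by $\beta_j/c_j$, breaking ties by index. Start job $j$ on arrival, and keep it running, as long as the eligible jobs that have arrived and rank at or above $j$ have total width at most $C$.
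\item With the same eligibility and bids, start or keep only the highest bidder so far.
\end{enumerate}

In auctions 2 and 3, the condition for running a job can only change from true to false. No eligible job finishes before the block ends, and at that point the winners are final. A winner still wins with a higher bid or a smaller width. We charge each winner the infimum of her winning bids at her reported width, and charge losers nothing. This is the standard truthful rule for single-minded bidders~\cite{LOS}. Auction 1 is truthful as well. A job's block and eligibility are observed, so the mechanism is truthful for every outcome of its coins.

Fix all requirements and an optimal schedule. Give a job that earns positive value, with start time $s_j$, the \emph{scale} $\ell$ for which $\ell\le\max(s_j-a_j,d_j)<2\ell$. Consider the jobs of scale $\ell$ that arrive in a block $[t,t+\ell)$. They all run within $[t,t+5\ell)$.

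Those with $s_j-a_j\ge\ell$ start after the block ends, so auction 1 earns at least their value. The others are eligible, and their bids are at least their values. Each of them runs in round $t+\ell-1$ or in round $t+2\ell-1$, so their total width is at most $2C$. Hence the fractional knapsack of capacity $C$ over the eligible jobs is worth at least half of their value. It consists of the winners of auction 2 and part of at most one more job. So auctions 2 and 3 together earn at least as much.

Each combination of scale, block and auction is run with probability at least $1/(15(1+\log_2\Sm))$. Summing over them proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:stoch}}

In version (a), let $\LP=\LPr$ and let the footprint of a plan be $F_j(o)=I(o)$. In version (b), let $\LP=\LPu$ and $F_j(o)=J(o,d_j)$. By Theorem~\ref{thm:red}, it suffices to earn $(1-\eps)^2\LP$. Put $\lambda=\eps/\Cm$.

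Fix an optimal solution of the LP. The \emph{reference plan} $o_i^*$ of job $i$ is drawn from this solution, given $\theta_i$, with probability $1-\eps$, and is null otherwise. Reference plans appear only inside expectations, and are never executed. Define
\[ X_{k,t}=\begin{cases}c_k\ind\{t\in F_k(o_k)\}&\text{if job $k$ has been processed and received plan $o_k$,}\\ c_k\ind\{t\in F_k(o_k^*)\}&\text{if it is unprocessed.}\end{cases} \]

\xhdr{The mechanism.}
In each round, the mechanism checks the unprocessed jobs one by one. If a job arrives, it reads the job's report and signal and processes it. The history $\hist$ consists of these observations and, in version (b), of whether each running job has completed. Birth times are ignored. Let
\[ M_{k,t}=\E[e^{\lambda X_{k,t}}\mid\hist],\qquad A_{i,t}=\E\big[w_i(o_i^*)\ind\{t\in I(o_i^*)\}\mid\hist\big]. \]
We compute these from the report for a processed job, and from the prior for an unprocessed one. Conditioning on an event of probability zero is resolved by any fixed rule giving nonnegative values. When job $j$ arrives, the price of round $t$ at width $c$ is
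\begin{equation}\label{eq:price}
p_t(c)=(e^{\lambda c}-1)\,e^{\lambda(\Cm-C)}\sum_{i\ne j\text{ unprocessed}}A_{i,t}\prod_{k\ne i,j}M_{k,t}.
\end{equation}

The \emph{load} of a processed job in a round is the number of nodes that it has reserved in version (a), and the number that it actually occupies in version (b). In version (b), a job is cancelled or evicted as soon as the jobs processed before it leave too few nodes for it. So in both versions, a job's load does not depend on the jobs processed after it. Let $q(s,t,c)$ be the probability, given $\hist$, that the jobs processed before $j$ have total load at most $C-c$ in all of the rounds $s,\dots,t$. A plan $(s,\tau)$ is available at width $c$ if $q(s,s+\tau-1,c)>0$. In version (a), $q$ is $0$ or $1$, so the available plans are those that fit. Both versions are therefore feasible.

In version (a), the job pays $\sum_{t\in I(o)}p_t(c)$. In version (b), it pays $p_t(c)/q(s,t,c)$ for each round $t$ in which it actually runs. In both versions, given its duration $d$, its expected payment is $\sum_{t\in F_j(o)}p_t(c)$. If $d\le\tau$, it completes with probability $q(s,s+d-1,c)$. This menu is monotone and does not use $j$'s report. It is correct for every realization in version (a), and in expectation over the earlier jobs' durations in version (b). Lemma~\ref{lem:menu} gives the incentive claims.

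\xhdr{The potential.}
Assume honest reports. Each observation concerns a single job, and the earlier observations determine which observation is made next. Hence the triples $(\theta_k,d_k,o_k^*)$ remain independent given $\hist$. Define
\[ \Phi=\sum_{i\text{ unprocessed}}\E\Big[w_i(o_i^*)\Big(1-\sum_{t\in I(o_i^*)}e^{\lambda(\Cm-C+\sum_{k\ne i}X_{k,t})}\Big)\ \Big|\ \hist\Big]. \]
By independence, the $i$th term equals
\[ \E[w_i(o_i^*)\mid\hist]-e^{\lambda(\Cm-C)}\sum_tA_{i,t}\prod_{k\ne i}M_{k,t}. \]
An observation only refines the conditioning, so it does not change the expectation of $\Phi$.

Consider the moment after $\theta_j$ has been read and before $j$ is processed. Let $\Phi(o)$ be the new potential if $j$ receives plan $o$. In that case $M_{j,t}$ becomes $1+(e^{\lambda c_j}-1)\Pr[t\in F_j(o)\mid\theta_j]$. By \eqref{eq:price}, the drop $\Phi(\emptyset)-\Phi(o)\ge0$ is exactly the expected payment for $o$, whenever $o$ is available. The current potential is the average, over $o=o_j^*$ given $\theta_j$, of
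\begin{equation}\label{eq:step}
w_j(o)(1-\delta(o))+\Phi(o),\qquad\text{where}\quad\delta(o)=\sum_{t\in I(o)}\E\big[e^{\lambda(\Cm-C+\sum_{k\ne j}X_{k,t})}\mid\hist\big].
\end{equation}
The load of a processed job $k$ in round $t$ is at most $X_{k,t}$. So Markov's inequality and a union bound give $\delta(o)\ge1-q(s,s+\tau-1,c_j)$.

Let $\hat w_j(o)$ be the expected value of an available plan, taking congestion into account. If $o$ is available, then $\hat w_j(o)\ge w_j(o)(1-\delta(o))$. If it is not, then $\delta(o)\ge1$ and \eqref{eq:step} is at most $\Phi(\emptyset)$. The selected plan $o_j$ maximizes expected utility, and hence maximizes $\hat w_j(o)+\Phi(o)$ over the available plans, including $\emptyset$. Thus $\hat w_j(o_j)+\Phi(o_j)$ is at least \eqref{eq:step} for every $o$, and so at least the current potential.

At the end $\Phi=0$. It follows that the expected welfare $\sum_j\E[\hat w_j(o_j)]$ is at least the initial potential.

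\xhdr{The initial potential.}
At the start, $0\le X_{k,t}\le\Cm$ and $\sum_k\E X_{k,t}\le(1-\eps)C$. By convexity, $M_{k,t}\le\exp((e^\eps-1)\E X_{k,t}/\Cm)$. Since $(e^\eps-1)(1-\eps)\le\eps-\eps^2/2$,
\[ e^{\lambda(\Cm-C)}\prod_{k\ne i}M_{k,t}\le e^{\eps-\eps B}\,e^{\eps B-\eps^2B/2}\le e^\eps\cdot\frac{\eps}{3\Dm}\le\frac{\eps}{\Dm}. \]
Also $\sum_tA_{i,t}\le\Dm\E[w_i(o_i^*)]$. So the initial potential is at least $(1-\eps)\sum_i\E[w_i(o_i^*)]=(1-\eps)^2\LP$.\qed

\section{Proof of Theorem~\ref{thm:lb}}

Fix a weakly truthful mechanism, and a horizon long enough for all the jobs below.

\xhdr{Phases.}
Phase $\phi\in\{1,\dots,L\}$ consists of $N$ jobs of width $1$ that are born and arrive in a round $a_\phi$, to be chosen later. Its time unit is $\ell_\phi=L^{L-\phi}$. When the phase is clear we write $a$ and $\ell$. A job's duration is $n\ell$ with probability $2^{n-L-2}$ for $n=2,\dots,L$. With the remaining probability, which exceeds $1/2$, it is $(L+1)\ell$. Level $i$ consists of the completion times in $(a+(i-1)\ell,\ a+i\ell]$, and level $1$ also contains all earlier times.

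Each job independently draws a \emph{class} $k\in\{1,\dots,L\}$ with probability $\gamma_k\propto(2L+1)^k$, and independent uniform numbers $\xi_1,\dots,\xi_L\in[1,2]$. Its values are
\[ v_i=L^\phi\,2^{L-\max(i,k)}\,\xi_{\max(i,k)}. \]
These are non-increasing in $i$, and the stated bounds $H,\Dm,\Sm,\rho$ hold.

Let $\omega_\phi$ be the random instance consisting of phases $1,\dots,\phi$, with honest reports. Take $N$ so large that a phase has at least $C$ jobs of class $1$ with probability at least $2/3$. Such a job, started on arrival, earns $L^\phi\,\E\xi_i/4=3L^\phi/8$ in expectation from each level $i\ge2$. So in $\omega_\phi$,
\begin{equation}\label{eq:opt}
\E[\OPT]\ge(L-1)L^\phi C/4.
\end{equation}

\xhdr{What a phase can earn.}
Consider phase $\phi$ in any of these instances. As in the proof of Theorem~\ref{thm:red}, each job has an induced plan $(s,\tau)$ that is independent of its duration, given all the SoWs. Say that the job has \emph{delay} $m\ge0$ if $a+(m-1)\ell<s\le a+m\ell$. It can complete only if $\tau\ge2\ell$, and then it runs in round $a+m\ell$. So at most $C$ jobs of each delay can complete.

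Given its plan, a job of delay $m$ completes in level $i$ with probability at most $2^{i-m-L-2}$. If its class is $k$, its expected value from level $i$ is therefore at most $L^\phi\,2^{-m-1}\,2^{i-\max(i,k)}$. Summing over $m$ gives three bounds in expectation.
\begin{enumerate}
\item[(i)] At most $2C\cdot2^{i-L-2}$ jobs of the phase complete in level $i$.
\item[(ii)] The phase earns at most $L^{\phi+1}C$.
\item[(iii)] Completions with level $i\le k+1$, where $k$ is the job's class, earn at most $3L^\phi C$.
\end{enumerate}

For $3\le i\le L$, let $Y_i(\omega)$ be the expected number of jobs of the phase that have class at most $i-2$ and complete in level $i$. Put $z_i(\omega)=2^{L+2-i}Y_i(\omega)$. These completions earn at most $L^\phi z_i(\omega)/2$.

Starting from $a_1=1$, we choose the arrival times inductively. For $\phi<L$, let $i_\phi$ maximize $z_i(\omega_\phi)$ for phase $\phi$, call the maximum $z^\phi$, and set
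\[ a_{\phi+1}=a_\phi+(i_\phi-2)\ell_\phi. \]
By (ii), the phases before $\phi$ earn at most $2L^\phi C$ in total. With (iii), the mechanism's expected welfare in $\omega_\phi$ is at most
\begin{equation}\label{eq:alg}
L^\phi\big(5C+(L-2)z^\phi/2\big).
\end{equation}

\xhdr{Later phases do not free the nodes.}
Fix $\phi<L$ and write $i=i_\phi$. We claim that, for phase $\phi$,
\begin{equation}\label{eq:irrev}
z_i(\omega_L)\ge z^\phi-C/L.
\end{equation}
Fix a job $j$ of this phase, and regard the other jobs of $\omega_\phi$ and of $\omega_L$ as two environments. They coincide before round $a_{\phi+1}$, whatever $j$ reports. So they give the same completion probabilities in levels $1,\dots,i-2$. By Lemma~\ref{lem:prefix}, $\Delta=U^{\omega_\phi}-U^{\omega_L}$ depends only on $v_{i-1},\dots,v_L$.

For given $\xi$, these coordinates are the same in all classes $k\le i-1$. In these classes, $\xi_i$ affects only $v_i$. Holding the other entries of $\xi$ fixed, \eqref{eq:env} gives
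\[ \Delta\big|_{\xi_i=2}-\Delta\big|_{\xi_i=1}=L^\phi2^{L-i}\int_1^2\big(y_i^{\omega_\phi}-y_i^{\omega_L}\big)\,d\xi_i. \]
The left side does not depend on $k\le i-1$. Hence $\eta_j=\E[y_i^{\omega_\phi}-y_i^{\omega_L}\mid\text{class }k]$ is the same for all $k\le i-1$.

Evaluate $\eta_j$ in class $i-1$. Then $\gamma_{i-1}\sum_j\eta_j$ is at most the expected number of level-$i$ completions in $\omega_\phi$, which is bounded in (i). Since $\sum_{k\le i-2}\gamma_k\le\gamma_{i-1}/(2L)$,
\[ Y_i(\omega_\phi)-Y_i(\omega_L)=\Big(\sum_{k\le i-2}\gamma_k\Big)\sum_j\eta_j\le\frac1{2L}\cdot2C\cdot2^{i-L-2}. \]
This is \eqref{eq:irrev}.

\xhdr{The nodes run out.}
Work in $\omega_L$, with $\phi$ and $i$ as above. Suppose that a job of phase $\phi$ has an induced plan under which it can complete in level $i$. Durations are at least $2\ell$, so $s\le a+(i-2)\ell$ and $s+\tau>a+(i-1)\ell$. Given this plan, the job completes in level $i$ with probability at most $2^{i-L-2}$. With probability at least $1/2$ it has the longest duration, and then it runs throughout the window $[a_{\phi+1},a_{\phi+1}+\ell_\phi)$. So the expected number of jobs of phase $\phi$ that run throughout this window is at least $z_i(\omega_L)/2$.

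All these windows contain round $a_L$, because
\[ 0\le a_L-a_{\phi+1}\le(L-2)\sum_{\psi>\phi}\ell_\psi<\ell_\phi. \]
By \eqref{eq:irrev} and the capacity constraint in that round, $\sum_{\phi<L}(z^\phi-C/L)/2\le C$. So some $\phi<L$ has $z^\phi\le3C/(L-1)$. For this $\phi$, the bound \eqref{eq:alg} is at most $6.5\,L^\phi C$. By \eqref{eq:opt}, the ratio is at least $(L-1)/26$ for the random instance $\omega_\phi$, and so no smaller ratio can hold on all of its realizations. Finally, $\log\mu=\Theta(L\log L)$.\qed

\section{Proof of Theorem~\ref{thm:gap}}

Fix $C$ and an integer $m=\Dm\ge2$, and let $N\to\infty$. There are $N$ jobs of width $1$, born and arriving in round $1$, with hidden durations uniform on $\{1,\dots,m\}$. Put $T=\lceil N(m+2)/(2C)\rceil+m+1$. Level $1$ consists of the completion times up to $2$, level $2$ of the times $3,\dots,m+1$, and level $3$ of the times $m+2,\dots,T$.

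Every job has $v_2=1+1/m$ and $v_3=1+r/m^2$, where $r$ is uniform on $\{1,\dots,m\}$. Independently, a job is \emph{urgent} with probability $N^{-2}$, and then $v_1=mN^2$. Otherwise it is \emph{ordinary}, and $v_1=v_2$.

\xhdr{The benchmark.}
Start a waiting job whenever a node is free, taking urgent jobs first. With probability $1-o(1)$, the total duration is at most $N(m+2)/2$, and then all jobs complete by time $T$. So the ordinary jobs earn at least $(1-o(1))N$. Given that a job is urgent, it starts in round $1$ with probability $1-o(1)$, and then completes in level $1$ with probability $1/m$. So the urgent jobs also earn at least $(1-o(1))N$, and $\OPT\ge(2-o(1))N$.

\xhdr{The mechanism.}
Fix a job $j$. In the environment $\omega$, the other jobs are drawn as above. In $\omega'$ they have the same SoWs, but all their durations equal $m$. Both are environments for a truthful mechanism. Let $x_j$ be the probability that $j$ starts in round $1$ if it is urgent. Let $y_j^{\mathrm o}(r)$ and $y_j^{\mathrm u}(r)$ be its probabilities of completing in level $3$ in $\omega$, when it is ordinary and urgent respectively. Let $\bar y_j^{\mathrm o}(r)$ be the first of these in $\omega'$. Omitting $r$ denotes the average over $r$.

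At most $Cm$ jobs complete in levels $1$ and $2$, and the expected number of urgent jobs is $1/N$. So the expected welfare is at most
\begin{equation}\label{eq:gapw}
\sum_j(x_j+y_j^{\mathrm o})+N/m+o(N).
\end{equation}

The decisions in round $1$ do not depend on any duration. By Lemma~\ref{lem:prefix}, $\Delta=U^\omega-U^{\omega'}$ depends only on $(v_2,v_3)$, so it is the same function $\Delta(r)$ for ordinary and urgent types. For $r<m$, applying \eqref{eq:sub} in both directions gives
\[ y_j^{\mathrm o}(r)-\bar y_j^{\mathrm o}(r+1)\ \le\ m^2\big(\Delta(r+1)-\Delta(r)\big)\ \le\ y_j^{\mathrm u}(r+1). \]
Averaging, we get $y_j^{\mathrm o}\le\bar y_j^{\mathrm o}+y_j^{\mathrm u}+1/m$. A job started in round $1$ cannot complete in level $3$, so $x_j+y_j^{\mathrm u}\le1$. Hence $x_j+y_j^{\mathrm o}\le1+\bar y_j^{\mathrm o}+1/m$.

Consider the run in which all $N$ durations equal $m$, and let $\tau_j$ be the number of rounds before $T$ in which $j$ runs. Then $\sum_j\tau_j\le CT$. In $\omega'$, job $j$ completes by time $T$ exactly when $d_j\le\tau_j$, which has probability $\E[\tau_j]/m$. Therefore
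\[ (1-N^{-2})\sum_j\bar y_j^{\mathrm o}\le CT/m=(1/2+1/m)N+o(N). \]
So \eqref{eq:gapw} is at most $(3/2+3/m+o(1))N$. Taking $m$ large in terms of $\delta$, and then $N$ large, gives a ratio of at least $4/3-\delta$.\qed

\end{document}
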